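\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lie}{\mathrm{Lie}}

\begin{document}

\title{$F$-manifolds without regularity: initial conditions and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} David and Hertling proved that a germ of a regular $F$-manifold is determined by the conjugacy class of the multiplication by the Euler field at one point. We extend this theorem to all holomorphic $F$-manifolds, with or without Euler field. A germ is determined, up to a unique isomorphism, by an involutive ideal over any submanifold whose tangent space, together with the Euler field, generates the tangent algebra. Every involutive ideal with free quotient of finite rank occurs. The regular case is the one where the submanifold is a point. We deduce a complete invariant for germs of $F$-manifolds. For cyclic $F$-manifolds of any dimension we obtain a normal form, a criterion for the existence of Euler fields, and the existence of Frobenius metrics (not required to be homogeneous). We also construct a generically semisimple $F$-manifold with Euler field which carries no $(T)$-structure, contrary to a conjecture of David and Hertling.\\

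{\bf 2020 MS Classification}: 53D45, 32B10, 53D12, 58K40.

\section{Introduction}

Hertling and Manin \cite{HM} isolated the part of the structure of a Frobenius manifold which does not involve the metric. We keep the Euler field separate from their notion, since our results hold both with and without it.

\begin{defn} An $F$-manifold $(M,\circ,e)$ is a complex manifold with a commutative, associative, $\cO_M$-bilinear multiplication on its tangent sheaf $\cT_M$, with unit $e$, such that
$$
\Lie_{X\circ Y}(\circ)=X\circ \Lie_Y(\circ)+Y\circ \Lie_X(\circ),\quad X,Y\in\cT_M .
$$
An Euler field is a vector field $E$ with $\Lie_E(\circ)=\circ$. A germ $(M,p)$ is called irreducible if the algebra $T_pM$ is local, and cyclic if $T_pM$ is generated by one element. A germ with Euler field is called regular if $E_p$ generates $T_pM$.
\end{defn}

(Generation always refers to algebras with unit. Regularity means that $\mathcal U_p:=E_p\circ$ has a single Jordan block for each eigenvalue.)

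The main result of David and Hertling in \cite{DH} is that each regular conjugacy class of $\mathcal U_p$ belongs to exactly one germ, up to a unique isomorphism. This germ is a product, over the Jordan blocks, of the germs $(\C^m,0)$ with
\begin{equation}\label{standard}
\partial_i\circ\partial_j=\partial_{i+j},\qquad E=a\partial_0+\partial_1+\sum_{i=0}^{m-1}t^i\partial_i\qquad(\partial_k:=0\text{ for }k\geq m).
\end{equation}
Antonov and Konyaev \cite{AK} recovered this normal form from the theory of Nijenhuis operators, also in the real smooth setting.

Outside the regular case, the classification results known to us assume low dimension or generic semisimplicity. Dimension two is treated in \cite{He}. Basalaev and Hertling \cite{BH} classified most germs of dimension three, including all cyclic ones (see also \cite{AK}). Irreducible generically semisimple germs are equivalent to the miniversal flat Lagrange maps of Givental \cite{Gi,He}. Cyclic $F$-manifolds of arbitrary dimension were recently studied by Arsie and Lorenzoni \cite{AL}, in connection with systems of hydrodynamic type.

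In this paper we prove an initial condition theorem with no hypothesis on the $F$-manifold. We treat two cases at once: the {\it Euler case}, where an Euler field is part of the structure and is preserved by isomorphisms, and the {\it plain case}, where there is none. Formulas are written for the Euler case. In the plain case one deletes $E$, the variable $z$ and all terms containing $\partial_z$.

Let $(N,o)$ be a germ of a manifold of dimension $d\geq0$, with coordinates $x^1,\dots,x^d$ centered at $o$, and let $y_1,\dots,y_d$ be the dual coordinates on the fibers of $T^*N$. We set $JN:=T^*N\times\C$, with coordinate $z$ on the last factor ($JN:=T^*N$ in the plain case). Functions on $JN$ have the coordinate independent bracket
\begin{equation}\label{bracket}
\{f,g\}:=\sum_{i=1}^d\Big(\frac{\partial f}{\partial y_i}D_ig-\frac{\partial g}{\partial y_i}D_if\Big),\qquad D_i:=\partial_{x^i}+y_i\partial_z .
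\end{equation}
In the plain case it is the Poisson bracket. Let $\cP_N:=\cO_{N,o}[y_1,\dots,y_d,z]$.

\begin{defn}\label{def-datum}
i) An initial datum of rank $n\geq1$ on $(N,o)$ is an ideal $I\subset\cP_N$ such that $\cP_N/I$ is a free $\cO_{N,o}$-module of rank $n$ and $I$ is involutive, i.e.\ $\{I,I\}\subset I$.

ii) A holomorphic map $\iota:(N,o)\to(M,p)$ to an $F$-manifold is generating if $d\iota(T_oN)$ and $E_p$ generate the algebra $T_pM$. We then denote by $I_\iota$ the kernel of the surjective homomorphism of $\cO_{N,o}$-algebras
$$
\cP_N\to(\iota^*\cT_M)_o,\qquad y_i\mapsto\frac{\partial\iota}{\partial x^i},\quad z\mapsto\iota^*E .
$$
\end{defn}

Thus $I_\iota$ records only the algebraic relations, along $N$, between the tangent vectors of $N$ and the Euler field. Every germ admits generating maps. We can now state the main theorem.

\begin{thm}\label{main} The following holds in the Euler case and in the plain case.

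i) For any generating map $\iota:(N,o)\to(M,p)$, the ideal $I_\iota$ is an initial datum of rank $\dim M$.

ii) Any initial datum on $(N,o)$ equals $I_\iota$, for a generating map $\iota$ from $(N,o)$ to some germ of an $F$-manifold.

iii) Two generating maps $\iota:(N,o)\to(M,p)$ and $\iota':(N,o)\to(M',p')$ satisfy $I_\iota=I_{\iota'}$ if and only if there is an isomorphism of $F$-manifolds $\psi:(M,p)\to(M',p')$ with $\psi\iota=\iota'$. This isomorphism is unique.
\end{thm}

The theorem of \cite{DH} is the Euler case with $d=0$. Indeed, a point is generating exactly when the germ is regular, and its initial datum is the ideal of $\C[z]$ generated by the characteristic polynomial of $\mathcal U_p$.

The next theorem removes the choice of $\iota$. Every germ is canonically a product of irreducible ones (see Theorem \ref{decomp}), so it suffices to consider these. Let $J:=J\C^d$ and $\Pi:=\{x=0\}\subset J$. By a {\it canonical transformation} we mean a contact transformation for $\theta:=dz-\sum y_idx^i$ in the Euler case, and a symplectomorphism in the plain case. A germ of a canonical transformation $\chi:(J,\lambda)\to(J,\lambda')$, with $\lambda,\lambda'\in\Pi$, is {\it admissible} if it maps $\Pi$ to $\Pi$ and, in the Euler case, preserves the function $z|_\Pi$.

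\begin{thm}\label{class} For any $d\geq0$, in the Euler case and in the plain case, there is a bijection between:

a) isomorphism classes of irreducible germs $(M,p)$ of $F$-manifolds such that $T_pM$ can be generated by $E_p$ and $d$ further elements;

b) classes, modulo admissible transformations, of germs $(L,\lambda)\subset J$ of (possibly non-reduced) Cohen--Macaulay subspaces of dimension $d$, with involutive ideal and with $L\cap\Pi=\{\lambda\}$ as a set.

It assigns to $(M,p)$ the zero space of $I_\iota$, for any generating map $\iota:(\C^d,0)\to(M,p)$. Moreover, $T_pM\cong\cO_{L\cap\Pi,\lambda}$.
\end{thm}

This is a complete invariant and not a list of normal forms. Its point is that $d$ counts generators of the algebra and does not depend on $\dim M$. For instance, irreducible cyclic germs of every dimension are classified by plane curves.

Several ideas behind the proofs are known. The description of $F$-manifolds by involutive ideals is due to Hertling, Manin and Teleman \cite{HMT}; see also the coisotropic deformations of Konopelchenko and Magri \cite{KM}. A generation condition, used to add one variable at a time by the Cauchy--Kovalevskaya theorem, is the method of Hertling and Manin \cite{HM2} for unfolding meromorphic connections. For reduced $L$, our theorems are closely related to Givental's theory of versal Lagrange maps \cite{Gi}. For smooth $L$, the plain case of Theorem \ref{class} reflects the correspondences of isolated hypersurface singularities with $F$-manifolds (\cite{He}, Theorem 5.6) and with pairs of Lagrangian submanifolds \cite{GG}. The theory of reduced Lagrange varieties does not cover even (\ref{standard}) for $m\geq2$, and a connection to be unfolded need not exist. We therefore work with the ideals directly.\\

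{\bf Structure of the paper.} Section \ref{prel} collects the facts we use about finite maps, canonical transformations and $F$-manifolds. In Section \ref{ext-sect} we pull back and extend initial data. Theorems \ref{main} and \ref{class} are proved in Sections \ref{main-sect} and \ref{class-sect}.

The last two sections contain applications. In Section \ref{cyclic-sect} we give a normal form for all cyclic germs (Theorem \ref{normal}), decide when they have an Euler field (Proposition \ref{euler}), and characterize the multiplications of \cite{DH} without an Euler field (Corollary \ref{coord}). In Section \ref{frob-sect} we show that cyclic germs always carry Frobenius metrics, with no homogeneity imposed (Theorem \ref{metric}), and we disprove the existence statement of Conjecture 7.2 of \cite{DH-mer} (Theorem \ref{counter}).

\section{Preliminary material}\label{prel}

All objects are holomorphic. Composition of maps is written by juxtaposition. A vector field on $N$ is identified with the corresponding fiberwise linear function on $T^*N$, so that $\cT_{N,o}\subset\cP_N$ and $\{X,Y\}=[X,Y]$. For an initial datum $I$ we write $\cA_I:=\cP_N/I$, and $\phi_I:\cT_{N,o}\to\cA_I$ for the natural map. The bracket (\ref{bracket}) is a derivation in each argument, so involutivity can be checked on generators.

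\subsection{Initial data as complex spaces}\label{spaces}

Let $\Pi\subset JN$ be the fiber over $o$. By the Weierstrass division and finiteness theorems, taking zero spaces is a bijection from the ideals $I\subset\cP_N$ with $\cP_N/I$ finite over $\cO_{N,o}$ to the germs $L$ of complex subspaces of $JN$ along finite sets $S=L\cap\Pi$. One has
$$
\cP_N/I\cong\cO_L:=\bigoplus_{\lambda\in S}\cO_{L,\lambda}.
$$
This module is free if and only if $x^1,\dots,x^d$ is a regular sequence on it, if and only if $L$ is Cohen--Macaulay of dimension $d$ at each point of $S$. The ideal $I$ is involutive if and only if the ideal of $L$ is. For an initial datum $I$, we call $L$ the {\it space of} $I$.

\subsection{Canonical transformations}

For a function $f$ on $JN$ let
\begin{equation}\label{ham}
H_f:=\{f,\cdot\}-f\partial_z=\sum_i\frac{\partial f}{\partial y_i}\partial_{x^i}-\sum_i(D_if)\partial_{y_i}+\Big(\sum_iy_i\frac{\partial f}{\partial y_i}-f\Big)\partial_z .
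\end{equation}
Locally, these are exactly the infinitesimal canonical transformations. In the Euler case $f=-\theta(H_f)$, and in the plain case $H_f$ determines $f$ up to a constant. If $f$ belongs to an involutive ideal, then $H_f$ preserves this ideal.

A canonical transformation preserves the bracket up to multiplication by a nowhere vanishing function. In the Euler case this holds because the bracket is given by the inverse of the $2$-form $d\theta|_{\ker\theta}$.

\subsection{$F$-manifolds}

\begin{thm}[\cite{He}, Theorem 2.11]\label{decomp}
For any germ $(M,p)$ of an $F$-manifold, the decomposition of $T_pM$ into local algebras extends to a unique decomposition of $(M,p)$ into a product of irreducible germs. An Euler field is a sum of Euler fields of the factors.
\end{thm}

The ideal $I_M:=I_{\mathrm{id}}\subset\cP_M$ is defined for any germ $(M,p)$ with a commutative, associative multiplication with unit on $\cT_M$ and a vector field $E$. Conversely, an ideal $I\subset\cP_M$ for which $\cT_{M,p}\to\cP_M/I$ is bijective equals $I_M$ for a unique such structure.

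\begin{lem}\label{F-ideal} The ideal $I_M$ is involutive if and only if $(M,\circ,e)$ is an $F$-manifold and $E$ is an Euler field.
\end{lem}

\begin{proof}
The plain case is Theorem 2.5 of \cite{HMT}. The plain ideal is generated by $e-1$ and the elements $XY-X\circ Y$, where $XY$ is the product in $\cP_M$. In the Euler case one adds the generator $z-E$, and the plain ideal is $I_M\cap\cO_{M,p}[y]$. For $f$ independent of $z$ we have
\begin{equation}\label{z-E}
\{f,z-E\}=\sum_iy_i\frac{\partial f}{\partial y_i}+\{E,f\}.
\end{equation}
Hence, modulo $I_M$,
\begin{align*}
\{XY-X\circ Y,z-E\}&\equiv X\circ Y-\Lie_E(\circ)(X,Y),\\
\{e-1,z-E\}&\equiv e+[E,e]=e\circ e-\Lie_E(\circ)(e,e).
\end{align*}
A vector field lies in $I_M$ only if it is zero, and the lemma follows.
\end{proof}

\section{Pull-backs and extensions of initial data}\label{ext-sect}

Let $I$ be an initial datum on $(N,o)$ and $h:(B,b)\to(N,o)$ a map. Consider the homomorphism of $\cO_{B,b}$-algebras
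$$
\cP_B\to h^*\cA_I:=\cO_{B,b}\otimes_{\cO_{N,o}}\cA_I,\qquad X\mapsto\sum_iX(h^i)\otimes y_i\ \ (X\in\cT_{B,b}),\quad z\mapsto1\otimes z .
$$
If it is surjective, we denote its kernel by $h^\sharp I$. {\it Whenever we write $h^\sharp I$, surjectivity is understood.} For an embedding $h$ we call $h^\sharp I$ the restriction of $I$. By the chain rule $k^\sharp h^\sharp I=(hk)^\sharp I$, and by definition $I_\iota=\iota^\sharp I_M$.

\begin{lem}\label{pull} The ideal $h^\sharp I$ is an initial datum of the same rank as $I$.
\end{lem}

\begin{proof}
Only involutivity needs proof. As $h$ is the composition of its graph with the projection $B\times N\to N$, it suffices to treat projections and embeddings.

For the projection, the pull-back is generated by $I$ and the fiber coordinates $\eta_a$ of $T^*B$. It is involutive, since $\{\eta_a,\eta_c\}=0$ and $\{\eta_a,f\}=\eta_a\partial_zf$ for $f\in\cP_N$.

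For an embedding, choose coordinates $(x,w)$ on $N$ with $B=\{w=0\}$. We view $\cP_B$ as the subring of $\cP_N$ of functions which depend neither on the $w^a$ nor on their dual coordinates. This inclusion respects the brackets, and $h^\sharp I=\cP_B\cap(I+(w))$. For $f,g\in h^\sharp I$ choose elements
$$
f_0=f+\sum_aw^af_a,\qquad g_0=g+\sum_aw^ag_a
$$
of $I$. Since $\{w^a,f\}=\{w^a,g\}=\{w^a,w^c\}=0$, we obtain $\{f,g\}\equiv\{f_0,g_0\}$ modulo $(w)$. Thus $\{f,g\}\in h^\sharp I$.
\end{proof}

We now go in the opposite direction. Let $I$ be an initial datum on $(N,o)$, with space $L$, and $S=L\cap\Pi$. On $N\times\C$ we denote the new coordinate by $s$ and its dual coordinate by $\sigma$. Let $Q=Q_s(x,y,z)$ be a germ of a function on $JN\times\C$ along $S\times\{0\}$. Let $\chi_s$ be the flow of the time dependent vector field $-H_{Q_s}$ on $JN$, with $\chi_0=\mathrm{id}$.

\begin{prop}\label{extension}
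There is a unique initial datum on $(N\times\C,(o,0))$ which restricts to $I$ on $N\times\{0\}$ and whose space has $\sigma-Q$ in its ideal. Its space is
\begin{equation}\label{Ltilde}
\tilde L=\{(x,s,y,\sigma,z):\ (x,y,z)\in\chi_s(L),\ \sigma=Q_s(x,y,z)\}.
\end{equation}
\end{prop}

We call it the {\it $Q$-extension} of $I$. Formula (\ref{Ltilde}) means that the ideal of $\tilde L$ is generated by $F:=\sigma-Q$ and the functions $\tilde f:=f\chi_s^{-1}$, $f\in I$. In particular, for small $s$, the restriction of a representative to $N\times\{s\}$ has space $\chi_s(L)$.

\begin{proof}
For a function $g$ which does not depend on $\sigma$, (\ref{ham}) gives $H_F(g)=\partial_sg-H_{Q_s}(g)$. Therefore
\begin{equation}\label{invariant}
H_F(s)=1,\qquad H_F(\tilde f)=0,\quad f\in I .
\end{equation}

We first prove existence. By (\ref{invariant}), $\{F,\tilde f\}=F\partial_z\tilde f$. As $\chi_s$ is canonical, $\{\tilde f,\tilde g\}$ is a multiple of $\widetilde{\{f,g\}}$. So the ideal of $\tilde L$ is involutive. The flow identifies $\tilde L$ with $L\times(\C,0)$. Hence $s$ is not a zero divisor in $\cO_{\tilde L}$, and $\cO_{\tilde L}/(s)=\cO_L$. It follows that $s,x^1,\dots,x^d$ is a regular sequence on $\cO_{\tilde L}$ with finite dimensional quotient. By Subsection \ref{spaces}, $\tilde L$ is the space of an initial datum, and this datum restricts to $I$.

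Now let $L'$ be the space of any initial datum with the two stated properties. The field $H_F$ preserves the ideal of $L'$ and induces a derivation $\delta$ of $\cO_{L'}$, with $\delta s=1$. Let $f\in I$ and let $v\in\cO_{L'}$ be the class of $\tilde f$. Then $\delta v=0$, and $v\in s\cO_{L'}$ because the datum restricts to $I$. If $v=s^kv'$ with $k\geq1$, then
$$
0=\delta v=s^{k-1}(kv'+s\,\delta v').
$$
Since $\cO_{L'}$ is free of finite rank, this gives $v'\in s\cO_{L'}$. So $v$ is divisible by all powers of $s$, and $v=0$. We obtain a surjection $\cO_{\tilde L}\to\cO_{L'}$ between free modules of the same rank. Hence $L'=\tilde L$.
\end{proof}

Inside an $F$-manifold, extensions are realized by an evolution equation.

\begin{lem}\label{CK}
Let $\iota:(N,o)\to(M,p)$ be generating and $Q\in\C[y,z]$. There is a unique map $\tilde\iota:(N\times\C,(o,0))\to(M,p)$ such that
\begin{equation}\label{evolution}
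\frac{\partial\tilde\iota}{\partial s}=Q\Big(\frac{\partial\tilde\iota}{\partial x^1},\dots,\frac{\partial\tilde\iota}{\partial x^d},E\Big),\qquad\tilde\iota(x,0)=\iota(x),
\end{equation}
where $Q$ is evaluated in the algebra $T_{\tilde\iota(x,s)}M$. It is generating, and $I_{\tilde\iota}$ is the $Q$-extension of $I_\iota$.
\end{lem}

\begin{proof}
In coordinates on $M$, the right hand side of the equation is holomorphic in $\tilde\iota$ and polynomial in its first $x$-derivatives. The Cauchy--Kovalevskaya theorem gives a unique solution, which is generating since $\iota$ is. By Lemmas \ref{F-ideal} and \ref{pull}, $I_\iota$ and $I_{\tilde\iota}$ are initial data. The second restricts to the first and contains $\sigma-Q$. We conclude by Proposition \ref{extension}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main-sect}

Part i) follows from Lemmas \ref{F-ideal} and \ref{pull}. We begin with a special case of part ii).

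\begin{lem}\label{descent}
Let $K$ be an initial datum on $(B,b)$ such that $\phi_K$ is surjective. Then $K=I_\pi$ for a submersion $\pi$ from $(B,b)$ onto a germ of an $F$-manifold.
\end{lem}

\begin{proof}
The kernel $K\cap\cT_{B,b}$ of $\phi_K$ defines a subbundle of $TB$, which is closed under the Lie bracket. By the Frobenius theorem we may write $B=M\times\C^r$, with this subbundle tangent to the fibers of the projection $\pi:B\to M$. The restriction $K_0$ of $K$ to $M\times\{0\}$ is defined, and $\phi_{K_0}$ is bijective. By Lemmas \ref{pull} and \ref{F-ideal}, $K_0=I_M$ for an $F$-manifold structure (with Euler field) on $M$.

Both $K$ and $I_\pi$ restrict to $I_M$ and contain the coordinate vector fields of $\C^r$. By the uniqueness in Proposition \ref{extension}, with $Q=0$, their restrictions to $M\times\C^k\times\{0\}$ agree for $k=1,\dots,r$ in turn. So $K=I_\pi$.
\end{proof}

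Let $I$ be any initial datum of rank $n$ on $(N,o)$. Choose $Q_1,\dots,Q_n\in\C[y_1,\dots,y_d,z]$ whose classes form a basis of $A:=\cA_I/(x)\cA_I$. Put $K_0:=I$, and let $K_j$ be the $Q_j$-extension of $K_{j-1}$. It is an initial datum on $N\times\C^j$, with new coordinate $s^j$. The fiber of every $\cA_{K_j}$ at the base point is $A$, and there $\partial_{s^j}$ has the same class as $Q_j$. By Nakayama's lemma, $\phi_K$ is surjective for $K:=K_n$.

By Lemma \ref{descent}, $K=I_\pi$ for a submersion $\pi:N\times\C^n\to M$. As $K$ restricts to $I$, the map $\iota:=\pi|_{N\times\{0\}}$ is generating and $I_\iota=I$. This proves ii).

The `if' statement in iii) is clear. Suppose that $I_\iota=I_{\iota'}=I$. Applying Lemma \ref{CK} with $Q_1,\dots,Q_n$ in turn, we extend $\iota$ and $\iota'$ to maps
$$
\Psi:N\times\C^n\to M,\qquad\Psi':N\times\C^n\to M',\qquad I_\Psi=I_{\Psi'}=K .
$$
The algebras $\Psi^*\cT_M$ and $\Psi'^*\cT_{M'}$ are thereby identified with $\cA_K$. Under these identifications both Euler fields become $z$, and both $d\Psi$ and $d\Psi'$ become $\phi_K$. So $\Psi$ and $\Psi'$ are submersions with the same fibers, and $\Psi'=\psi\Psi$ for a biholomorphic germ $\psi$. Since $\phi_K$ is surjective, $\Psi^*(d\psi)$ becomes the identity of $\cA_K$. Hence $\psi$ preserves the multiplication, the unit and the Euler field. Restricting to $N$ gives $\psi\iota=\iota'$.

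Finally, let $\psi_1$ be any isomorphism with $\psi_1\iota=\iota'$. Then $\psi_1\Psi$ solves the same successive problems (\ref{evolution}) as $\Psi'$. Thus $\psi_1\Psi=\Psi'=\psi\Psi$, and $\psi_1=\psi$. The proof of Theorem \ref{main} is complete.

\begin{rem}{\rm Data at a single point no longer suffice when regularity fails.

i) For $m\geq3$, the ideal $(y^2-x^{m-2},\,z-\frac2mxy)$ is the initial datum of the two dimensional germ $I_2(m)$ of \cite{He}. These germs are pairwise non-isomorphic, but all have $T_pM\cong\C[y]/(y^2)$ and $E_p=0$.

ii) No non-regular conjugacy class of $\mathcal U_p$ determines the germ. Indeed, any finite dimensional commutative algebra $A$ with an element $u$ is an $F$-manifold, with constant multiplication and Euler field $E_t=u+t$. Write the given class as multiplication by $z$ on $\bigoplus V_\alpha$, where $V_\alpha=\C[z]/(z-a_\alpha)^{m_\alpha}$, $a_1=a_2$ and $m_1\geq m_2$. It is realized by the algebra $\prod V_\alpha$. It is also realized if $V_1\times V_2$ is replaced by the local algebra $V_1\oplus V_2$, in which the $V_1$-module $V_2$ is an ideal of square zero.}
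\end{rem}

\section{Proof of Theorem \ref{class}}\label{class-sect}

By Subsection \ref{spaces} and Theorem \ref{main}, each germ $L$ as in b) determines a germ $M_L$ of an $F$-manifold, with tangent algebra $\cO_{L\cap\Pi,\lambda}$, and each germ in a) arises in this way. It remains to show that $M_L\cong M_{L'}$ if and only if $L'=\chi(L)$ for an admissible $\chi$.

We use the following observation. Let $\chi_s$ be a holomorphic family of canonical transformations near a point of $\Pi$, with $\chi_0=\mathrm{id}$. Then the $\chi_s$ are admissible if and only if they form the flow of $-H_{Q_s}$ for a function $Q$ in the ideal $(x^1,\dots,x^d)$. Indeed, by (\ref{ham}), the $x$- and $z$-components of $H_{Q_s}$ vanish along $\Pi$ exactly when $Q_s|_\Pi=0$. In the plain case the condition is that $Q_s|_\Pi$ be constant, and we subtract this constant.

\begin{prop} If $M_L\cong M_{L'}$, then $L'=\chi(L)$ for an admissible $\chi$.
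\end{prop}

\begin{proof}
There are generating maps $\iota_0,\iota_1:(\C^d,0)\to(M,p)$ whose initial data have spaces $L$ and $L'$. In coordinates centered at $p$, put $\iota_s:=(1-s)\iota_0+s\iota_1$. The set $\Omega$ of those $s\in\C$ for which $\iota_s$ is generating is Zariski open and contains $0$ and $1$. In particular it is connected. For $s\in\Omega$ let $L_s$ be the space of $I_{\iota_s}$. It is a germ at one point, as $T_pM$ is local.

Fix $s_0\in\Omega$ and let $\Psi(x,s):=\iota_{s_0+s}(x)$. The section $\partial_s\Psi$ of $\Psi^*\cT_M$ vanishes for $x=0$, and this algebra is generated by the $\partial_{x^i}\Psi$ and $E$. Therefore $\sigma-Q\in I_\Psi$ for some $Q=\sum x^iR_i$ with $R_i\in\C\{x,s\}[y,z]$. By Proposition \ref{extension}, $I_\Psi$ is the $Q$-extension of $I_{\iota_{s_0}}$. So $L_{s_0+s}=\chi_s(L_{s_0})$ for small $s$, with $\chi_s$ admissible. The class of $L_s$ is thus locally constant on $\Omega$, hence constant.
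\end{proof}

\begin{prop} If $\chi$ is admissible, then $M_{\chi(L)}\cong M_L$.
\end{prop}

\begin{proof}
{\bf Step 1.} Let $\chi_s$ be a holomorphic family of admissible germs at $\lambda$, over a connected open subset of $\C$. We claim that the isomorphism class of $M_{\chi_s(L)}$ is independent of $s$. It suffices to show that it is locally constant. After shifting $s$ and renaming $L$, we may assume that $\chi_0=\mathrm{id}$ and $s$ is small. Then $\chi_s$ is the flow of $-H_{Q_s}$ with $Q\in(x)$. By Theorem \ref{main}, the $Q$-extension of the datum of $L$ equals $I_\Psi$ for a generating map $\Psi:(\C^d\times\C,0)\to(M,p)$. Since $\partial_s\Psi$ is the class of $Q$, it vanishes for $x=0$. Hence $\Psi(0,s)=p$ for all $s$. So $\Psi(\cdot,s)$ is a generating map to the fixed germ $(M,p)$, and its datum has space $\chi_s(L)$. The claim follows.

{\bf Step 2.} We join $\chi$ to the identity by such families. Using the admissible maps $(x,y,z)\mapsto(x,y+sc,z+s\,c\cdot x)$, $c\in\C^d$, we may assume that $\lambda=\chi(\lambda)=(0,0,a)$. Let
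$$
\rho_s(x,y,z):=(sx,\,sy,\,a+s^2(z-a)),\qquad\chi_s:=\rho_s^{-1}\chi\rho_s\quad(s\neq0).
$$
The $\chi_s$ are admissible and $\chi_1=\chi$. The family extends holomorphically to $s=0$. (In the Euler case we use that $d_\lambda\chi$ preserves the contact hyperplane $dz=0$.) The limit $\chi_0$ is admissible and has the form $(\ell(x,y),\,z+q(x,y))$, with $\ell$ linear invertible and $q$ quadratic. In the Euler case, comparing coefficients of $dz$ gives $\chi_0^*\theta=\theta$, so $\ell$ determines $q$. In both cases $\ell$ is symplectic and preserves $\{x=0\}$. Thus
$$
\chi_0(x,y,z)=\big(Gx,\ (G^{T})^{-1}(y+Rx),\ z+\tfrac12x^TRx\big),
$$
with $G$ invertible and $R$ symmetric. All maps of this form are admissible. The complex line through $(G,R)$ and $(\mathrm{Id},0)$, with the finitely many points removed where the first matrix is singular, joins $\chi_0$ to the identity. We conclude by Step 1.
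\end{proof}

\section{Cyclic $F$-manifolds and canonical coordinates}\label{cyclic-sect}

Consider the plain case with $d=1$. A generating map is a curve $\gamma:(\C,0)\to(M,p)$ such that $\gamma'(0)$ generates $T_pM$. The ideal $I_\gamma$ is generated by
$$
P_\gamma(x,y):=\det\big(y\,\mathrm{Id}-\gamma'(x)\circ\big).
$$
Principal ideals are involutive. So the initial data are in bijection with the monic polynomials in $\C\{x\}[y]$, and no constraint is left.

\begin{thm}\label{normal}
Let $P\in\C\{x\}[y]$ be monic of degree $n\geq2$. Let $\mathcal R$ be the ring of germs of functions of $(t^0,\dots,t^{n-1},y)$ along the finite set $\{t=0,\ P(0,y)=0\}$.

i) The $\cO_{\C^n,0}$-linear map
$$
\cT_{\C^n,0}\to\mathcal R\big/\big(P(t^1+2t^2y+\dots+(n-1)t^{n-1}y^{n-2},\,y)\big),\qquad\partial_k\mapsto y^k,
$$
is bijective and makes $(\C^n,0)$ a cyclic $F$-manifold $M_P$.

ii) For any generating curve $\gamma$ in an $F$-manifold $(M,p)$ with $P_\gamma=P$, there is a unique isomorphism $(M,p)\to M_P$ which sends $\gamma(x)$ to $(0,x,0,\dots,0)$. In particular, every cyclic germ has coordinates with $\partial_i\circ\partial_j=\partial_{i+j}$ for $i+j\leq n-1$.

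iii) Irreducible cyclic germs of dimension $n$ are classified by the germs $\{P=0\}$ of possibly non-reduced plane curves which meet the line $x=0$ with multiplicity $n$, modulo the transformations preserving this line and $dx\wedge dy$.
\end{thm}

\begin{proof}
Put $t^1:=x$ and extend the datum $(P)$ by $Q=y^k$, with new coordinate $t^k$, for $k=0,2,\dots,n-1$ in turn. The flow of $-H_{y^k}$ replaces $x$ by $x-kt^ky^{k-1}$ and fixes all other coordinates. By (\ref{Ltilde}), the resulting space is defined by $\sigma_k=y^k$ and $P(\sum_{k\geq1}kt^ky^{k-1},y)=0$. As $1,y,\dots,y^{n-1}$ is a basis of $\C[y]/(P(0,y))$, the map $\phi$ of this datum is bijective. Now i) follows from Lemma \ref{F-ideal}, ii) from Theorem \ref{main} and iii) from Theorem \ref{class}.
\end{proof}

The polynomial $P=y^m$ gives the multiplication (\ref{standard}). This leads to a criterion for the coordinates of \cite{DH} which needs no Euler field and is tested on one curve. (There are related block Toeplitz forms, due to Bolsinov, Konyaev and Matveev, for regular operators with vanishing Haantjes torsion; see the introduction of \cite{AL}.)

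\begin{cor}\label{coord} For a germ $((M,p),\circ,e)$ of an $F$-manifold the following are equivalent:

a) there is a generating curve $\gamma$ such that the number of distinct eigenvalues of $\gamma'(x)\circ$ is constant near $x=0$;

b) the germ is a product of germs with the multiplication (\ref{standard});

c) the germ has an Euler field which makes it regular.
\end{cor}

\begin{proof}
Assume a). The components of $\gamma$ in the factors of Theorem \ref{decomp} are generating, and $P_\gamma$ is the product of their polynomials $P_\alpha$. For $x=0$, each $P_\alpha$ has one root and these roots are distinct. By a), $P_\alpha=(y-\mu_\alpha(x))^{m_\alpha}$ with $\mu_\alpha$ holomorphic. The map $(x,y)\mapsto(x,y-\mu_\alpha(x))$ is admissible, so Theorem \ref{normal} gives b). (Factors of dimension one need no argument.)

If b) holds, the Euler fields (\ref{standard}), with distinct constants $a$ on distinct factors, give c).

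Assume c), and let $P_0$ be the characteristic polynomial of $\mathcal U_p$. Apply Lemma \ref{CK} to the point $p$, with $Q=z$. Then $\tilde\iota$ is the integral curve of $E$ through $p$, and its datum has the space $\{\sigma=z,\ P_0(\exp(-s)z)=0\}$. This curve satisfies a).
\end{proof}

For reduced curves the next statement is known (\cite{BH}, Theorems 2.15 and 2.16). Smooth curves count as quasihomogeneous.

\begin{prop}\label{euler}
An irreducible cyclic germ, with plane curve $C=\{P=0\}$, has an Euler field if and only if $C_{\mathrm{red}}$ is quasihomogeneous in suitable coordinates.
\end{prop}

\begin{proof}
An Euler field gives, along the curve $\gamma$, an involutive ideal $(P,z-u)$ with $u=u(x,y)$. Conversely, by Theorem \ref{main} ii), such an ideal comes from a curve in an $F$-manifold with Euler field. The plain datum of this curve is $(P)$, so by Theorem \ref{main} iii) the $F$-manifold is the given one. As in (\ref{z-E}),
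$$
\{P,z-u\}=\xi(P),\qquad\xi:=y\partial_y+\{u,\cdot\}.
$$
The fields $\xi$ of this form are exactly those with $d(i_\xi\omega)=\omega$, where $\omega=dx\wedge dy$. Moreover, $\xi(P)\in(P)$ if and only if $\xi$ is tangent to every branch of $C_{\mathrm{red}}$. So an Euler field exists if and only if some $\xi$ with $d(i_\xi\omega)=\omega$ is tangent to $C_{\mathrm{red}}$.

Suppose that $\xi_0=w_1v_1\partial_{v_1}+w_2v_2\partial_{v_2}$, with $w_1,w_2>0$, is tangent to $C_{\mathrm{red}}$, for some coordinates $(v_1,v_2)$. Write $\omega=h\,dv_1\wedge dv_2$ and solve $\xi_0(k)+(w_1+w_2)k=h$ term by term. The series $k$ converges, and $\xi=(k/h)\xi_0$ is as required.

Conversely, given $\xi$, the $1$-form $i_\xi\omega$ restricts to zero on the smooth part of $C_{\mathrm{red}}$ and its differential is a volume form. By a theorem of Givental (\cite{Gi}, Section 1.2; see \cite{BH}, Theorem 2.16 (c)), a reduced plane curve germ with such a $1$-form is quasihomogeneous.
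\end{proof}

\section{Frobenius metrics and meromorphic connections}\label{frob-sect}

Let $\cC_X:=X\circ$ be the Higgs field of an $F$-manifold. By a Frobenius metric on $(M,\circ,e)$ we mean a flat, multiplication invariant metric whose Levi-Civita connection satisfies $\nabla e=0$ and $d^\nabla\cC=0$. No homogeneity is required. Regular germs carry Frobenius metrics and are parameter spaces of meromorphic connections \cite{DH}. We examine how far these facts extend.

On cyclic $F$-manifolds, torsion free connections with $d^\nabla\cC=0$, in general not flat, were constructed in \cite{AL}. Theorem \ref{main}, combined with an unfolding argument in the manner of \cite{HM2}, gives more.

\begin{thm}\label{metric} Every cyclic germ $((M,p),\circ,e)$ admits a Frobenius metric.
\end{thm}

\begin{proof}
We may assume that $n=\dim M\geq2$. Let $P$ be the polynomial of a generating curve. On $\C\{x\}[y]/(P)$, the coefficient of $y^{n-1}$ in the remainder of a product defines a non-degenerate, symmetric, invariant form. In an orthonormal basis over $\C\{x\}$, multiplication by $y$ is a symmetric matrix $\Phi(x)$ with characteristic polynomial $P$. Let $v\in\C^n$ be a cyclic vector of $\Phi(0)$.

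We construct a matrix function $B(t^0,\dots,t^{n-1})$ with
\begin{equation}\label{B}
\partial_kB=C^k,\quad0\leq k\leq n-1,\qquad C:=\partial_1B .
\end{equation}
On the $t^1$-axis let $B=\int_0^{t^1}\Phi(x)dx$. For $k=0,2,\dots,n-1$ in turn, extend $B$ in the direction $t^k$ by solving the $k$-th equation with the Cauchy--Kovalevskaya theorem. By uniqueness, $B$ stays symmetric. The earlier equations persist. To see this, let $\Delta_k(Z):=\sum_{a+b=k-1}C^aZC^b$, and let $W:=\partial_jB-C^j$ for an earlier index $j$. The operators $\Delta_j$ and $\Delta_k$ commute, so
$$
\partial_kW=\Delta_k\big(\partial_1W+\Delta_j(\partial_1C)\big)-\Delta_j\Delta_k(\partial_1C)=\Delta_k(\partial_1W).
$$
As $W=0$ for $t^k=0$, we get $W=0$.

By (\ref{B}), $X\mapsto X(B)$ identifies $\cT_{\C^n,0}$ with the algebra of polynomials in $C$. This defines a multiplication $\circ$, with unit $\partial_0$. The components of $\tau:=Bv$ are coordinates, because $\partial_k\tau=C^kv$. The metric $g:=\sum_i d\tau_i\otimes d\tau_i$ is flat, and it is invariant since
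$$
g(X\circ Y,Z)=v^TX(B)Y(B)Z(B)v .
$$
The unit is parallel, as $\partial_0\tau=v$. In the flat frame the Higgs field has matrix $dB$, so $d^\nabla\cC=0$. A multiplication which satisfies this equation for a torsion free connection is that of an $F$-manifold (\cite{He}, Theorem 2.14). The $t^1$-axis is a generating curve with polynomial $P$. By Theorem \ref{main}, this $F$-manifold is isomorphic to $(M,p)$.
\end{proof}

A $(T)$-structure over an $F$-manifold $M$ is a vector bundle on $(\C,0)\times M$ with a flat connection in the directions of $M$, locally of the form $d+\zeta^{-1}\cC+\Gamma+O(\zeta)$. Here $\zeta$ is the coordinate on $\C$, and the Higgs bundle at $\zeta=0$ is identified with $(TM,\cC)$ by a primitive section. Every $(TE)$-structure has an underlying $(T)$-structure. Flatness gives, in order $\zeta^{-1}$, the equation $d^\nabla\cC=0$ for the connection $\nabla=d+\Gamma$ on $TM$.

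Conjecture 7.2 of \cite{DH-mer} predicts that every irreducible, generically semisimple germ with Euler field carries $(TE)$-structures. The $F$-manifolds from \cite{HMT} which are shown in \cite{DH-mer} to have no $(T)$-structure are nowhere semisimple. The following example shows that the prediction fails. We write the indices of its coordinates as subscripts.

\begin{thm}\label{counter}
Let $a_1,a_2,a_3\in\C$ be distinct. On $\C^4$, with coordinates $x_0,\dots,x_3$, let $e=\partial_0$ and, for $\{i,j,l\}=\{1,2,3\}$,
\begin{align}
\partial_i\circ\partial_j&=\frac{x_j\partial_i-x_i\partial_j}{a_i-a_j},\label{t1}\\
\partial_i\circ\partial_i&=\frac{1}{(a_i-a_j)(a_i-a_l)}\sum_{m=1}^3\big((a_j+a_l-2a_m)x_m\partial_m-x_m^2\,e\big).\label{t2}
\end{align}
This is a generically semisimple $F$-manifold with Euler field $x_0\partial_0+\frac12\sum_{m=1}^3x_m\partial_m$, and its germ at $0$ is irreducible. No connection on its tangent bundle near $0$ satisfies $d^\nabla\cC=0$. In particular, the germ carries no $(T)$-structure and no $(TE)$-structure.
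\end{thm}

\begin{proof}
{\bf Step 1.} On $T^*\C^3$ put $r_i:=x_i+a_iy_i$. Then $\{y_i,r_j\}=\delta_{ij}$ and $\{r_i,r_j\}=0$. The six quadrics
$$
y_ir_j-y_jr_i\ \ (i<j),\qquad\sum y_m^2,\qquad\sum y_mr_m,\qquad\sum r_m^2
$$
span the Lie algebra $\mathfrak{so}_3\oplus\mathfrak{sl}_2$, so they generate an involutive ideal $I$. Solving them for the six monomials $y_iy_j$ gives (\ref{t1}) and (\ref{t2}), with $y_m$ in place of $\partial_m$ and $1$ in place of $e$. Hence $\C[x,y]/I$ is generated over $\C[x]$ by $1,y_1,y_2,y_3$. Its part of degree $k$ has dimension at most
$$
\binom{k+2}{2}+3\binom{k+1}{2}=(k+1)(2k+1),
$$
with equality for all $k$ only if these generators are a basis.

Let $w:=(v_1^2-v_2^2,\ \sqrt{-1}(v_1^2+v_2^2),\ 2v_1v_2)$. The substitution $y=u_1w$, $r=u_2w$ annihilates $I$. It maps the part of degree $k$ onto the polynomials of bidegree $(k,2k)$ in $(u_1,u_2;v_1,v_2)$, a space of dimension $(k+1)(2k+1)$. Therefore $\C[x,y]/I$ is free of rank four and is a domain.

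So $I$ gives a plain initial datum. By Lemma \ref{F-ideal}, its extension by $Q=1$ is an $F$-manifold, with multiplication (\ref{t1}), (\ref{t2}). It is generically semisimple, since the generic fiber of $\C[x,y]/I$ is a separable field extension of $\C(x)$. At the origin all products $\partial_i\circ\partial_j$ with $i,j\geq1$ vanish, so the germ is irreducible. The Euler field is read off from the homogeneity of (\ref{t1}) and (\ref{t2}).

{\bf Step 2.} Suppose that $\nabla=d+\sum\Gamma_mdx_m$ satisfies $d^\nabla\cC=0$. With $\cC_i:=\partial_i\circ$ and $\{i,j,l\}=\{1,2,3\}$, we have
$$
\partial_i\cC_j-\partial_j\cC_i+[\Gamma_i,\cC_j]-[\Gamma_j,\cC_i]=0 .
$$
We evaluate at the origin, apply to $\partial_i$ and take the coefficient of $\partial_j$. The first two terms contribute
$$
-\frac1{a_i-a_j}-\frac{a_l-a_j}{(a_i-a_j)(a_i-a_l)}=\frac1{a_l-a_i}.
$$
Let $c_i$ be the coefficient of $e$ in $\Gamma_i(0)\partial_i$. At the origin, $[\Gamma_i,\cC_j]\partial_i=-c_i\partial_j$, while $[\Gamma_j,\cC_i]\partial_i$ is a multiple of $\partial_i$. Thus $c_i=1/(a_l-a_i)$. Exchanging $j$ and $l$ gives $c_i=1/(a_j-a_i)$. This contradicts $a_j\neq a_l$.
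\end{proof}

\begin{rem}{\rm The tangent algebra at the origin in Theorem \ref{counter} is not Gorenstein. The example therefore does not decide Conjecture 3.5 of \cite{DH-herm}, which assumes the Gorenstein property.}
\end{rem}

\end{document}
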